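\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp rates for metric stability]{Sharp rates for the metric stability\\ of deterministic random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x,n)=(f(x),n+\psi(x))$ be a deterministic random walk over an expanding Markov map with onto branches. Let $G$ be a topologically conjugate walk such that $\log|DG|$ and $\log|DF|$ differ by at most $\epsilon_n$ at corresponding points of the state $n$. Moreira and Smania proved that the metric properties of $F$ pass to $G$ when $\epsilon_n$ decays exponentially. We find the optimal rates. If $F$ is transitive and recurrent, then $G$ is recurrent provided $\limsup |n|\sqrt{\log|n|}\,\epsilon_n<\sigma\sqrt{\pi\chi/8}$, where $\sigma^2$ is the asymptotic variance of $\psi$ and $\chi$ is the Lyapunov exponent of $f$. Both the rate and the constant are sharp. If $F$ has nonzero mean drift, then $G$ is transient as soon as $\epsilon_n\to0$, and the conjugacy is absolutely continuous, indeed martingale strongly quasisymmetric, provided $\sum\epsilon_n^2\log(e+1/\epsilon_n)<\infty$. This summability condition is sharp too.
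\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Metric stability and the rate of decay}
On a non-compact phase space, an arbitrarily small perturbation may change the fate of almost every orbit. Stability can be restored by asking the perturbation to fade at infinity. How fast must it fade?

We study this question for deterministic random walks
$$F\colon I\times\Z\to I\times\Z,\qquad F(x,n)=(f(x),n+\psi(x)).$$
Here $f$ is a piecewise $C^2$ expanding map of the interval $I$ with onto branches, and $\psi$ is an integer-valued function that is constant on each branch. The integer $n$ is the {\bf state}. Let $\mu$ be the absolutely continuous invariant probability of $f$. The walk is recurrent or transient according to whether the {\bf mean drift} $M=\int\psi\,d\mu$ vanishes or not.

Now let $G$ be a walk whose branches may depend on the state, and which is conjugate to $F$ by a state-preserving homeomorphism $H$. The size of the perturbation at the state $n$ is
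$$\epsilon_n=\sup_{p\in I\times\{n\}}\Big|\log\frac{|DF(p)|}{|DG(H(p))|}\Big|.$$
Moreira and Smania \cite[Theorems 1--4]{MS} considered perturbations with $\epsilon_n\le C\lambda^{|n|}$, $\lambda<1$. They proved that recurrence is preserved. For $M>0$ they proved that $G$ is transient and that $H$ is absolutely continuous. If moreover $\psi\ge0$, they obtained a scale-invariant form of absolute continuity on the non-negative states, which they called martingale strong quasisymmetry (mSQS).

We replace exponential decay by optimal conditions. Recurrence is preserved if
\begin{equation}\label{i1}
\epsilon_n\le\frac{c}{|n|\sqrt{\log|n|}}\ \text{ for large }|n|,\qquad c<c_*:=\sigma\sqrt{\frac{\pi\chi}{8}},
\end{equation}
and it can be destroyed with any $c>c_*$. Here $\sigma^2$ is the asymptotic variance of $\psi$ and $\chi$ is the Lyapunov exponent of $\mu$. For the simple random walk generated by the doubling map, $c_*=\sqrt{\pi\log2/8}=0.5217\ldots$

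In the transient case, $\epsilon_n\to0$ is enough to preserve the speed of escape, and the conjugacy is mSQS on the whole phase space if
\begin{equation}\label{i2}
\sum_{n\in\Z}\epsilon_n^2\log(e+1/\epsilon_n)<\infty .
\end{equation}
No sign condition on $\psi$ is needed. For every regular rate violating \eqref{i2} we construct a singular conjugacy. Thus the rate $|n|^{-1/2}(\log|n|)^{-t}$ guarantees absolute continuity if and only if $t>1$.

\subsection{Earlier work and the origin of the logarithms}
When all branches are affine, the states form a Markov chain. For such chains Tweedie \cite{Tw} showed that summable perturbations preserve recurrence, and Lamperti \cite{La} located the transition at drifts $\sigma^2/(2n)$. Lamperti's classification extends to chains with finitely many internal states \cite{GW,LW}, again at the scale $1/n$. For absolute continuity the classical condition is square summability, as in Kakutani's theorem \cite{Ka} and its extension to dependent sequences \cite{KLS}.

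For deterministic walks, the later literature treats finite modifications \cite{Le}, random environments \cite{Li}, limit theorems in the presence of a drift \cite{DK}, and the dimension theory of homogeneous and reflected walks \cite{GJK}. We know of no previous weakening of the exponential hypothesis of \cite{MS} for nonlinear branches.

Conditions \eqref{i1} and \eqref{i2} show that the answers suggested by Markov chains are false for nonlinear maps. The reason is as follows. A function of size $\epsilon$ with bounded derivative can depend on the first $L\approx\chi^{-1}\log(1/\epsilon)$ symbols of a typical point. If it follows the sign of the displacement over these $L$ steps, it creates a drift of about $\epsilon\sigma\sqrt{2L/\pi}$. We prove that no perturbation creates more, and comparison with Lamperti's threshold gives $c_*$. Related logarithmic corrections are known for the dependence of averages on a parameter, see Keller, Howard and Klages \cite{KHK}. In particular, de Lima and Smania \cite{dLS} found the modulus $\epsilon\sqrt{\log(1/\epsilon)}$ along families of piecewise expanding unimodal maps transversal to the topological classes. Our perturbations stay in one topological class.

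The setting and the notion of mSQS map come from \cite{MS}. We also use four classical devices: coupling of densities \cite{Yo}, martingale approximation \cite{Go}, Lamperti's Lyapunov functions \cite{La}, and the John--Nirenberg iteration from the theory of $A_\infty$ weights (compare \cite{FKP}).

\section{Random walks and their perturbations}

Let $I=[0,1]$ and $I_n=I\times\{n\}$. We identify $I_n$ with $I$ when convenient. Let $m$ be Lebesgue measure and $\pi_2(x,n)=n$. Let $\mathcal P$ be a countable family of disjoint open intervals of $I\times\Z$ whose union has full measure, and let $F$ map this union into $I\times\Z$. We consider the following properties, where $B\ge1$ and $\theta,\gamma\in(0,1)$ are constants.

\begin{itemize}
\item {\bf Onto (On)}: If $J\in\mathcal P$ and $J\subset I_n$, then $F|_J$ extends to a $C^2$ diffeomorphism from $\overline J$ onto some $I_{n+\psi(J)}$. We call $\psi$ the {\bf drift function}.
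\end{itemize}
A {\bf cylinder} of length $k\ge1$ is a nonempty set $A=\bigcap_{j<k}F^{-j}J_j$ with $J_j\in\mathcal P$. The cylinders of length $0$ are the $I_n$. We write $n_A$ for the state of $F^k(A)$, and $v_A\colon I\to\overline A$ for the inverse branch of $F^k$.
\begin{itemize}
\item {\bf Expansion (Ex)}: $|v_A'|\le B\theta^k$ for all cylinders $A$ of length $k$.
\item {\bf Bounded Distortion (BD)}: $|v_J''|\le B|v_J'|$ for all $J\in\mathcal P$.
\item {\bf Strong Bounded Distortion (sBD)}: $|v_J''|\le B|J||v_J'|$ for all $J\in\mathcal P$.
\item {\bf Exponential Tails (ET)}: $m\{p\in I_n\colon|\psi(p)|\ge t\}\le B\gamma^t$ for all $n$ and $t\geq0$.
\end{itemize}

A {\bf random walk} is a map $F\in On+Ex+BD+ET$. There may be infinitely many branches in each state, and $\psi$ may be unbounded in both directions. The regularity conditions $Ra$ and $Rb$ of \cite{MS} are not assumed. Property $sBD$ will be used only to construct examples.

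A walk is {\bf transitive} if for all $n,n'$ there is a cylinder $A\subset I_n$ with $n_A=n'$. It is {\bf recurrent} if almost every point returns to its own state infinitely often, and {\bf transient} if $|\pi_2F^k(p)|\to\infty$ almost everywhere. We call it {\bf uniformly transient} if
$$\sup_{n,n'}\ \sum_{k\ge0}m(I_n\cap F^{-k}I_{n'})<\infty .$$

A walk is {\bf homogeneous} if all states carry the same partition and $F(x,n)=(f(x),n+\psi(x))$. In this case $f$ has an absolutely continuous invariant probability $\mu$ (see Proposition \ref{gm}), and we put
$$M=\int\psi\,d\mu,\qquad \chi=\int\log|f'|\,d\mu\in(0,\infty],$$
$$\Sigma_L=\sum_{j<L}(\psi\circ f^j-M),\qquad \sigma^2=\lim_{L\to\infty}\frac1L\int\Sigma_L^2\,d\mu .$$

A {\bf perturbation} of $F$ is a random walk $G$ together with a homeomorphism $H$ of $I\times\Z$ such that $H$ preserves each $I_n$, carries the partition of $F$ to that of $G$, satisfies $H\circ F=G\circ H$, and makes
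$$\phi=\log|DF|-\log|DG|\circ H$$
bounded. We write $H_n=H|_{I_n}$ and $\epsilon_n=\sup_{I_n}|\phi|$. The asymptotically small perturbations of \cite{MS} satisfy $\epsilon_n\le C\lambda^{|n|}$.

Following \cite{MS}, $H$ is {\bf martingale strongly quasisymmetric (mSQS)} if there are $C,\alpha>0$ such that
$$\frac{m(H(\Omega))}{|H(A)|}\le C\Big(\frac{m(\Omega)}{|A|}\Big)^\alpha
\quad\text{and}\quad
\frac{m(\Omega)}{|A|}\le C\Big(\frac{m(H(\Omega))}{|H(A)|}\Big)^\alpha$$
for every cylinder $A$ and every Borel set $\Omega\subset A$. Then $H$ and $H^{-1}$ are absolutely continuous.

\section{Statements of results}

\subsection{Stability of transience}

\begin{thm}[Stability of the speed]\label{speed}
Let $F$ be a homogeneous random walk with $M\ne0$, and let $G$ be a perturbation with $\epsilon_n\to0$ as $|n|\to\infty$. Then $\pi_2G^k(p)/k\to M$ for almost every $p$. In particular $G$ is transient.
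\end{thm}

In the next theorem $F$ need not be homogeneous. Put
$$\Phi(t)=t^2\log(e+1/t),\qquad\Phi(0)=0 .$$

\begin{thm}[Quasisymmetric rigidity]\label{qs}
Let $F$ be a uniformly transient random walk, and let $G$ be a perturbation with $\sum_n\Phi(\epsilon_n)<\infty$. Then $H$ is mSQS. In particular $H$ and $H^{-1}$ are absolutely continuous and $G$ is transient.
\end{thm}

Homogeneous walks with $M\neq0$ are uniformly transient, and so are strongly transient walks (Lemma \ref{ut}). For walks with onto branches, Theorem \ref{qs} therefore contains Theorems 1--3 of \cite{MS}. For other Markov walks see Remark \ref{li}.

\subsection{Stability of recurrence}

\begin{thm}[Stability of recurrence]\label{rec}
Let $F$ be a transitive homogeneous random walk with $M=0$. Every perturbation $G$ with
$$\limsup_{|n|\to\infty}\ |n|\sqrt{\log|n|}\ \epsilon_n<c_*=\sigma\sqrt{\frac{\pi\chi}{8}}$$
is recurrent. Indeed almost every $G$-orbit visits every state infinitely often.
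\end{thm}

Here $0<c_*\le\infty$, so this contains Theorem 4 of \cite{MS}.

\subsection{Optimality of the rates}
Call a homogeneous walk {\bf admissible} if $\psi$ is not constant, $\chi<\infty$, and either $\psi$ is bounded or $sBD$ holds. If $f$ has finitely many branches, this only says that $\psi$ is not constant.

\begin{thm}[Loss of recurrence]\label{sharprec}
Let $F$ be admissible and transitive, with $M=0$. For every $c>c_*$ there is a transient perturbation of $F$ with
$$\limsup_{|n|\to\infty}\ |n|\sqrt{\log|n|}\ \epsilon_n\le c .$$
\end{thm}

\begin{thm}[Loss of absolute continuity]\label{sharpqs}
Let $F$ be admissible, with $M>0$. Let $(a_n)$ be a positive sequence such that, for large $n$, $a_n$ is non-increasing and $n^2a_n$ is non-decreasing. If $\sum\Phi(a_n)=\infty$, there is a perturbation of $F$ with $\epsilon_n\le a_{|n|}$ for large $|n|$ whose conjugacy satisfies $H'=0$ almost everywhere.
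\end{thm}

We do not treat the case where the upper limit equals $c_*$, nor the questions on Hausdorff dimension studied in \cite{MS}.

\section{Preliminaries}

\subsection{Two measures on the itineraries}
Let $G$ be a perturbation of $F$, and choose $B,\theta,\gamma$ valid for both walks. Fix an initial state $n_0$ and consider on $I_{n_0}$ the probabilities
$$P(\Omega)=m(\Omega),\qquad Q(\Omega)=m(H(\Omega)).$$
All iterates of $F$ are defined $P$- and $Q$-almost everywhere. The behavior of $G$ under Lebesgue measure is that of $F$ under $Q$. Put
$$X_k=\pi_2\circ F^k,\qquad\psi_k=\psi\circ F^k,\qquad\phi_k=\phi\circ F^k,\qquad S_k=\sum_{j<k}\phi_j .$$
Let $\cF_k$ be the $\sigma$-algebra generated by the cylinders of length $k$. We write $P_k,\E_k$ and $Q_k,\E^Q_k$ for conditional probability and expectation given $\cF_k$, under $P$ and $Q$ respectively. The density of $Q$ with respect to $P$ on $\cF_k$ is the $P$-martingale
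$$Z_k=|H(A)|/|A|\quad\text{on each cylinder $A$ of length $k$}.$$
Constants $C$ and $O(\cdot)$ never depend on the initial state, the time or the point.

Let $w_A$ be the inverse branch of $G^k$ with image $\overline{H(A)}$. Then
\begin{equation}\label{conj}
H\circ v_A=w_A\circ H_{n_A},\qquad e^{S_k\circ v_A}\,|v_A'|=|w_A'|\circ H_{n_A}.
\end{equation}
Let $\cD_t$ be the set of probability densities on $I$ whose logarithm is $t$-Lipschitz. They take values in $[e^{-t},e^t]$. By $Ex$ and $BD$, the densities $|v_A'|/|A|$ and $|w_A'|/|H(A)|$ belong to $\cD_D$, where $D=B^2/(1-\theta)$. Conditionally on $A$, the first is the density of $F^k$ under $P$, and the second is the density of $H\circ F^k$ under $Q$. We refer to this as {\bf bounded distortion}. It gives
\begin{equation}\label{tail}
P_k(|\psi_k|\ge t)+Q_k(|\psi_k|\ge t)\le C\gamma^t .
\end{equation}
Hence, given $\zeta>0$, all sufficiently small $\kappa>0$ satisfy
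\begin{equation}\label{mom}
\E^Q\exp\Big(2\kappa\sum_{j<k}|\psi_j|\Big)\le(1+\zeta)^k\qquad\text{for all }k .
\end{equation}
Finally, \eqref{conj} for one step and $BD$ show that on a cylinder $A$ of length $k\ge1$
\begin{equation}\label{var}
\sup_A\phi-\inf_A\phi\le B\big(|F(A)|+|H(F(A))|\big)\le C\theta^k .
\end{equation}

\subsection{Probabilistic tools}
We use standard martingale theory as in \cite{Wi}: Doob's inequalities, convergence of non-negative supermartingales, L\'evy's zero-one law, the conditional Borel--Cantelli lemma and the strong law. The last says that a square-integrable martingale $N_t$ converges where its predictable variation $\langle N\rangle_t$ is bounded, and is $o(\langle N\rangle_t)$ elsewhere. If $N_0=0$ and the increments have second moments at most $C$, then Doob's inequality on the ranges $2^i\le t<2^{i+1}$ gives, for $\delta>0$,
\begin{equation}\label{max}
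\mathrm{Prob}\big(|N_t|>K+\delta t\text{ for some }t\big)\le\sum_{i\ge0}\frac{C2^{i+1}}{(K+\delta2^i)^2}\xrightarrow[K\to\infty]{}0 .
\end{equation}

As in \cite{MS}, call $F$ {\bf strongly transient} if the conditional drifts $\E_k\psi_k$, $k\geq1$, have a uniform positive lower bound.

\begin{lem}\label{ut}
Strongly transient walks, and homogeneous walks with $M\ne0$, are uniformly transient.
\end{lem}
\begin{proof}
There is $k_0$ such that $P(X_k\ne X_0\text{ for all }k\ge k_0)\ge1/2$ for every initial state. In the first case this follows from \eqref{max} for the increments $\psi_k-\E_k\psi_k$, and in the second from the ergodic theorem. By bounded distortion, each visit to a state is followed by fewer than $k_0$ further visits with conditional probability at least $e^{-D}/2$. So the number of visits has a uniform geometric tail.
\end{proof}

\begin{lem}\label{dich}
If $G$ is transitive, then either $G$ is transient or almost every $G$-orbit visits every state infinitely often.
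\end{lem}
\begin{proof}
Let $\mathcal R$ be the event that every state is visited infinitely often. At each visit to $n$, the conditional $Q$-probability of a later visit to $n'$ is at least some $c(n,n')>0$. By L\'evy's law, the complement $\mathcal R^c$ coincides almost surely with $\{|X_k|\to\infty\}$. If $Q(\mathcal R^c)>0$ for some initial state $n$, then by bounded distortion $Q_k(\mathcal R^c)$ is bounded below on $\{X_k=n\}$. L\'evy's law then gives $Q(\mathcal R)=0$ for every initial state.
\end{proof}

For the rest of this subsection $F$ is homogeneous. Then $f$ is a Gibbs--Markov map with onto branches. Let $\mathcal L$ be its transfer operator with respect to $m$. The following facts are classical.

\begin{prop}[\cite{AD,Go}; see also {\cite[Section 4.1]{MS}}]\label{gm}
The map $f$ has an ergodic invariant probability $\mu=\rho_*m$, with $\log\rho_*$ Lipschitz. There is $\lambda<1$ such that, for every Lipschitz $u$,
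$$\Big\|\mathcal L^ju-\rho_*\int u\,dm\Big\|_\infty\le C\lambda^j\|u\|_{\rm Lip}.$$
The limit $\sigma^2$ exists and is positive unless $\psi$ is constant. Under $\mu$, $\Sigma_L/\sqrt L$ converges in law to the centered Gaussian of variance $\sigma^2$.
\end{prop}

The same convergence in law holds under $\rho m$ for every Lipschitz probability density $\rho$. Moreover, uniformly in $\rho\in\cD_D$,
\begin{equation}\label{clt}
\int\Sigma_L^2\,\rho\,dm=(\sigma^2+o(1))L,\qquad
\int|\Sigma_L|\,\rho\,dm=\big(\sigma\sqrt{2/\pi}+o(1)\big)\sqrt L .
\end{equation}
Indeed, for $\rho_*$ the second formula follows from convergence in law and boundedness in $L^2$. For general $\rho$, discard the first $j=\lfloor L^{1/4}\rfloor$ terms of $\Sigma_L$. This changes it by $O(j)$ in $L^2(\rho m)$, and $\mathcal L^j\rho/\rho_*\to1$ uniformly.

By Proposition \ref{gm} and bounded distortion, $\E_k(\psi_j-M)=O(\lambda^{j-k})$ for $j\ge k$. Hence
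$$Y_k=X_k-kM+\sum_{j\ge k}\E_k(\psi_j-M)$$
is a $P$-martingale and $Y_k=X_k-kM+O(1)$. Its increments $d_k=Y_{k+1}-Y_k$ satisfy $|d_k|\le|\psi_k|+C$, and
\begin{equation}\label{ysig}
Y_{k+L}-Y_k=\Sigma_L\circ F^k+O(1),
\end{equation}
where $\Sigma_L$ is regarded as a function of the first coordinate.

\subsection{The density process}
Here $F$ need not be homogeneous. For a small $\kappa>0$ put
$$\omega_n=e^{-\kappa|n|}+\sup_j\epsilon_j\,e^{-\kappa|n-j|}.$$
This sequence is positive and bounded, $\epsilon_n\le\omega_n$, and $\omega_{n'}\le e^{\kappa|n-n'|}\omega_n$.

Bounded distortion gives $\log Z_k=S_k+O(1)$. We need an error comparable to the perturbation, with no logarithmic loss. The next lemma provides it.

\begin{lem}\label{couple}
If $\kappa$ is small enough, then $\big|\int\rho\circ H_n\,dm-1\big|\le C\omega_n$ for all $n$ and all $\rho\in\cD_{4D}$.
\end{lem}
\begin{proof}
Let $\Theta_n\le e^{4D}$ be the supremum of the left side over $\cD_{4D}$. Fix $k$ with $B\theta^k\le1/4$, and put $c_0=e^{-2D}/2$. For $\rho\in\cD_{4D}$ and a cylinder $A\subset I_n$ of length $k$, let
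$$q_A=\int_{H(A)}\rho\,dm,\qquad\rho_A=\frac{(\rho\circ w_A)\,|w_A'|}{q_A}\in\cD_{2D}.$$
Since $\rho_A\ge2c_0$, the density $(\rho_A-c_0)/(1-c_0)$ belongs to $\cD_{4D}$. Composition with $H$ leaves constants unchanged, so
$$\Big|\int\rho_A\circ H_{n_A}\,dm-1\Big|\le(1-c_0)\Theta_{n_A}.$$
By \eqref{conj},
$$\int\rho\circ H_n\,dm=\sum_Aq_A\int e^{-S_k\circ v_A}\,\rho_A\circ H_{n_A}\,dm .$$
Since $\sum q_A=1$, $k$ is fixed and $\phi$ is bounded, it follows that
\begin{equation}\label{step}
\Big|\int\rho\circ H_n\,dm-1\Big|\le\sum_Aq_A\Big((1-c_0)\Theta_{n_A}+C\sum_{j<k}\omega_{X_j(A)}\Big).
\end{equation}
We have $q_A\le e^{4D}|H(A)|$. By \eqref{mom}, for small $\kappa$,
$$\sum_Aq_A\exp\Big(\kappa\sum_{j<k}|\psi_j(A)|\Big)\le1+e^{4D}\big((1+\zeta)^k-1\big)\le1+c_0 .$$
So, by \eqref{step}, a bound $\Theta_n\le K\omega_n+\eta$ valid for all $n$ implies
$$\Theta_n\le\big((1-c_0^2)K+C_1\big)\omega_n+(1-c_0)\eta\qquad\text{for all }n,$$
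with $C_1$ independent of $K$ and $\eta$. Start from $K=C_1/c_0^2$ and $\eta=e^{4D}$, and iterate. In the limit $\Theta_n\le K\omega_n$.
\end{proof}

Fix such a $\kappa$, with $e^{2\kappa}\gamma<1$. Let $\osc_k(p)$ be the oscillation of $S_k$ on the cylinder of length $k$ containing $p$, and put
$$r_k=\sum_{j=0}^k\min\{\omega_{X_j},\theta^{k-j}\}.$$
By \eqref{var},
\begin{equation}\label{osc}
\osc_k+\,\omega_{X_k}\le Cr_k\le C,\qquad\osc_{k+1}\le\osc_k+\,2\omega_{X_k}.
\end{equation}

\begin{prop}\label{dens}
We have $\log Z_k=\E_kS_k+O(\omega_{X_k}+\osc_k^2)$. In particular
\begin{equation}\label{zs}
|\log Z_k-S_k|\le C(\omega_{X_k}+\osc_k)\le Cr_k .
\end{equation}
\end{prop}
\begin{proof}
On a cylinder $A$ of length $k$, \eqref{conj} gives
$$\E_ke^{S_k}=Z_k\int\frac{|w_A'|}{|H(A)|}\circ H_{n_A}\,dm .$$
The integral lies in $[e^{-D},e^D]$, so by Lemma \ref{couple} its logarithm is $O(\omega_{X_k})$. The variable $S_k-\E_kS_k$ has conditional mean zero and is bounded by $\osc_k\le C$. Hence $\log\E_ke^{S_k}=\E_kS_k+O(\osc_k^2)$.
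\end{proof}

\begin{cor}\label{drift}
Let $F$ be homogeneous and put $b_k=\E^Q_kd_k$. Then
$$b_k=\E_k(d_kS_k)+O(\omega_{X_k}+\osc_k^2),\qquad|b_k|\le C(\omega_{X_k}+\osc_k).$$
\end{cor}
\begin{proof}
Let $\eta=\E_{k+1}S_k-\E_kS_k$, so that $|\eta|\le\osc_k$. By Proposition \ref{dens} and \eqref{osc},
$$\log(Z_{k+1}/Z_k)=\eta+O(\omega_{X_k}+\omega_{X_{k+1}}+\osc_k^2).$$
All these terms are bounded, so
$$Z_{k+1}/Z_k=1+\eta+O\big(e^{\kappa|\psi_k|}\omega_{X_k}+\osc_k^2\big).$$
Insert this in $b_k=\E_k(d_kZ_{k+1}/Z_k)$. Both claims follow from \eqref{tail}, because $\E_kd_k=0$ and $\E_k(d_k\eta)=\E_k(d_kS_k)$.
\end{proof}

\subsection{How to construct extremal perturbations}

\begin{prop}\label{how}
Let $F$ be admissible. There are $\eta_0,\kappa_0,C>0$ with the following property. Let $h_n$, $n\in\Z$, be increasing $C^2$ diffeomorphisms of $I$ with $|h_n'-1|\le\eta_0$ and $|h_n''|\le1$. Then $G(x,n)=F(h_n^{-1}(x),n)$ is a perturbation of $F$, and
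$$|\phi(x,n)-\log h_n'(x)|\le C\delta_n,\qquad\text{where}\quad\delta_n=\sup_je^{-\kappa_0|n-j|}\|h_j-\id\|_\infty .$$
\end{prop}
\begin{proof}
The inverse branches of $G$ are the maps $h_n\circ v_J$, $J\subset I_n$. So $On$, $BD$ and $ET$ hold. Fix $k_0$ with $B\theta^{k_0}\le1/4$. The $v_J$ and $\log|v_J'|$ are uniformly Lipschitz. Hence, for small $\eta_0$, the compositions $w_A$ of at most $k_0$ branches of $G$ satisfy $|w_A'|\le2|v_A'|$. This gives $Ex$. Enlarge $B$ and $\theta$ so that they serve for all these walks.

Put $H^{(0)}=\id$. Define $H^{(k+1)}_n$ to be $h_n\circ v_J\circ H^{(k)}_{n+\psi(J)}\circ v_J^{-1}$ on each $J\subset I_n$, and $h_n$ on the rest of $I_n$. These are increasing homeomorphisms. By induction, all $H^{(l)}$ with $l\ge k$ agree outside the cylinders of length $k$, and they map each such cylinder onto the corresponding cylinder of $G$. By $Ex$, the $H^{(k)}$ and their inverses converge uniformly. The limit $H$ conjugates $F$ to $G$.

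On a cylinder $A\subset I_n$ of length $k$ we have $H^{(k)}\circ v_A=w_A$ and $H^{(k+1)}\circ v_A=w_A\circ h_{n_A}$. So on $A$
$$|H^{(k+1)}-H^{(k)}|\le e^D|H(A)|\,e^{\kappa_0|n_A-n|}\,\delta_n .$$
Choose $\zeta$ with $\theta(1+\zeta)<1$. For small $\kappa_0$, \eqref{mom} gives $|H(A)|e^{2\kappa_0|n_A-n|}\le(1+\zeta)^k$. Also $|H(A)|\le B\theta^k$. So the right side above is at most $C(\theta(1+\zeta))^{k/2}\delta_n$, and summing over $k$ gives $\|H_n-\id\|_\infty\le C\delta_n$.

By $ET$, $|J|\le B\gamma^{|\psi(J)|}$. By admissibility, both $|v_J'|$ and $|v_J''/v_J'|$ are then $O(\gamma^{|\psi(J)|})$. Let $x=v_J(y)$ and $y'=H_{n+\psi(J)}(y)$. By \eqref{conj},
$$\phi(x,n)=\log h_n'(v_J(y'))+\log|v_J'(y')|-\log|v_J'(y)| .$$
Therefore $|\phi(x,n)-\log h_n'(x)|\le C\gamma^{|\psi(J)|}\delta_{n+\psi(J)}\le C\delta_n$, provided $e^{\kappa_0}\gamma\le1$.
\end{proof}

A {\bf gauge} is a positive sequence $(a_n)_{n\ge0}$ such that, for large $n$, $a_n\le n^{-1/2}$, $a_n$ is non-increasing and $n^2a_n$ is non-decreasing. Then $a_n\geq cn^{-2}$ for some $c>0$, so $\log(1/a_n)$ is comparable to $\log n$. The ratio $a_{n'}/a_n$ stays bounded when $n/n'$ does, and tends to $1$ when $n'/n\to1$. We write
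$$\hat a_n=a_n\sqrt{\log(1/a_n)}\qquad(n\text{ large}).$$

\begin{cor}\label{extremal}
Let $F$ be admissible, let $(a_n)$ be a gauge and let $0<\beta<1/\chi$. Put $L_n=\lfloor\beta\log(1/a_n)\rfloor$. There is a perturbation with $\epsilon_n\le(1+o(1))a_{|n|}$ as $|n|\to\infty$ and
\begin{equation}\label{sign}
\|\phi(\cdot,n)-a_n\sgn\Sigma_{L_n}\|_{L^2(m)}=o(a_n)\qquad\text{as }n\to+\infty .
\end{equation}
\end{cor}
\begin{proof}
Choose $\beta\chi<\xi'<\xi<1$. The function $\sgn\Sigma_{L_n}$ is constant on the cylinders of length $L_n$. By the ergodic theorem and bounded distortion, those of them with $|A|\ge a_n^{\xi'}$ have total measure $1-o(1)$ in $I$. Extend $\sgn\Sigma_{L_n}$ by zero and mollify it at scale $a_n^\xi$. We get a smooth function $\tilde u_n$ with $|\tilde u_n|\le1$ and $|\tilde u_n'|\le Ca_n^{-\xi}$, equal to $\sgn\Sigma_{L_n}$ outside a set of measure $o(1)$.

By the central limit theorem for Lipschitz densities, $\sgn\Sigma_L\to0$ weakly in $L^2(m)$. So $\tilde u_n\to0$ weakly, and $t_n=\int_I\tilde u_n\,dm\to0$. Let $u_n=(\tilde u_n-t_n)/(1+|t_n|)$. Then $|u_n|\le1$ and $\int_Iu_n\,dm=0$. The primitives $\int_0^xu_n\,dm$ are equicontinuous and tend to zero pointwise, hence uniformly.

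For a large $n_1$ put
$$h_n(x)=x+a_n\int_0^xu_n\,dm\quad(n\ge n_1),\qquad h_n=\id\quad(n<n_1).$$
Since $|h_n''|\le Ca_n^{1-\xi}$ for $n\ge n_1$, Proposition \ref{how} applies. Treating separately $|j-n|\le|n|/2$ and $|j-n|>|n|/2$, we find $\delta_n=o(a_{|n|})$. Thus $\phi(\cdot,n)=a_nu_n+o(a_n)$ uniformly as $n\to+\infty$, and $\epsilon_n=o(a_{|n|})$ as $n\to-\infty$.
\end{proof}

\section{Stability of transience}

\begin{proof}[\bf Proof of Theorem \ref{speed}]
By symmetry assume $M>0$. The sum $N_t=\sum_{k<t}(d_k-b_k)$ is a $Q$-martingale whose increments have bounded conditional variances. So $N_t=o(t)$ $Q$-almost surely. Put $\omega_n^*=\sum_{i\ge0}\min\{\omega_n,\theta^i\}$, which tends to zero as $|n|\to\infty$. By Corollary \ref{drift} and \eqref{osc}, $|b_k|\le Cr_k$. Summing over $s\le k<t$ gives
\begin{equation}\label{lln}
\big|X_t-X_s-(t-s)M-(N_t-N_s)\big|\le C_2+C_2\sum_{s\le j<t}\omega^*_{X_j}.
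\end{equation}

Choose $n_1$ such that $C_2\omega_n^*\le M/4$ for $|n|\ge n_1$. By \eqref{max} there is $K$ such that, with $Q_s$-probability at least $1/2$,
$$|N_t-N_s|\le K+(t-s)M/4\qquad\text{for all }t\ge s.$$
If this happens and $X_s\ge n_1+K+C_2$, then \eqref{lln} and induction on $t$ give $X_t\ge n_1+(t-s)M/2$ for all $t\ge s$.

Some branch of $f$ has $\psi>0$. So from each of the finitely many states in $[-n_1,n_1+K+C_2)$ the walk reaches a state $\geq n_1+K+C_2$ with conditional probability bounded below. Hence $Q_s(X_t\to+\infty)$ has a positive lower bound on $\{X_s\ge-n_1\}$. By L\'evy's law, almost surely either $X_t\to+\infty$ or $X_t<-n_1$ for all large $t$. The second alternative contradicts \eqref{lln} and $N_t=o(t)$. So $X_t\to+\infty$, and then \eqref{lln} yields $X_t/t\to M$.
\end{proof}

We now reduce Theorem \ref{qs} to a maximal estimate.

\begin{prop}\label{jn}
Suppose that $|\log(Z_{k+1}/Z_k)|\le C_3$ and
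\begin{equation}\label{bmo}
\E_k\sup_{t\ge k}|\log(Z_t/Z_k)|\le C_3
\end{equation}
for all $k$ and all initial states. Then $H$ is mSQS.
\end{prop}
\begin{proof}
Let $\Lambda_k$ be the supremum in \eqref{bmo}. Then $P_k(\Lambda_k\le2C_3)\ge1/2$. Changing the measure up to a finite time, and letting this time tend to infinity, we get $Q_k(\Lambda_k\le2C_3)\ge e^{-2C_3}/2$. At the first time $t$ at which $|\log(Z_t/Z_k)|$ exceeds $2C_3$, it is at most $3C_3$. Restarting at such times, we obtain $\beta>0$ with
$$P_k(\Lambda_k>u)+Q_k(\Lambda_k>u)\le Ce^{-\beta u}\qquad(u\ge0).$$

Let $A$ be a cylinder of length $k$. For $\Omega\in\cF_t$ with $t\geq k$, it follows that
$$Q(\Omega|A)\le e^uP(\Omega|A)+Ce^{-\beta u}.$$
The cylinders generate the Borel sets modulo $(P+Q)$-null sets, so the inequality holds for all Borel $\Omega$. Optimizing in $u$ gives $Q(\Omega|A)\le CP(\Omega|A)^{\beta/(1+\beta)}$. The same argument applies with $P$ and $Q$ exchanged.
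\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{qs}]
The function $\Phi(t)/t$ is increasing, so $\Phi(ut)\le u\Phi(t)$ for $u\le1$. Also $\Phi(t+t')\le4\Phi(t)+4\Phi(t')$. Therefore
$$\sum_n\Phi(\omega_n)\le C+4\sum_{n,j}e^{-\kappa|n-j|}\Phi(\epsilon_j)<\infty .$$
Uniform transience and bounded distortion now give
\begin{equation}\label{green}
\E_k\sum_{j\ge k}\Phi(\omega_{X_j})\le C .
\end{equation}
The increments of $\log Z_k$ are bounded, by \eqref{zs}. So it suffices to prove \eqref{bmo}.

Fix $k$. We cut time into blocks adapted to the size of the perturbation. Let $\tau_0=k$, and let $\tau_{i+1}$ be the least $t>\tau_i$ such that
$$\sum_{\tau_i<j\le t}\omega_{X_j}\ge\theta^{t-\tau_i}.$$
These are stopping times, and they are finite because $\omega_n>0$. Put
$$\ell_i=\tau_{i+1}-\tau_i,\qquad z_i=\sum_{\tau_i<j\le\tau_{i+1}}\omega_{X_j},\qquad z_{-1}=1 .$$
By minimality, the first $\ell_i-1$ terms of $z_i$ have sum less than $\theta^{\ell_i-1}$. So $z_i\le C$, and each of these terms satisfies $\ell_i-1\le C\log(1/\omega_{X_j})$. Apply the Cauchy--Schwarz inequality to these terms, and use $t^2\le\Phi(t)$ for the last one. This gives
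\begin{equation}\label{cs}
z_i^2\le C\sum_{\tau_i<j\le\tau_{i+1}}\Phi(\omega_{X_j}).
\end{equation}

On the other hand $r_{\tau_{i+1}}\le z_i+\theta^{\ell_i}/(1-\theta)\le Cz_i$, and $r_{\tau_0}\le Cz_{-1}$. For $\tau_i\le t\le\tau_{i+1}$ we have $r_t\le r_{\tau_i}+z_i$ and $|S_t-S_{\tau_i}|\le Cr_{\tau_i}+z_i$. So \eqref{zs} yields
\begin{equation}\label{inblock}
|\log(Z_t/Z_{\tau_i})|\le C(z_{i-1}+z_i)\le C\qquad(\tau_i\le t\le\tau_{i+1}).
\end{equation}

Let $y_i=\log(Z_{\tau_{i+1}}/Z_{\tau_i})$. By \eqref{green}, \eqref{cs} and \eqref{inblock}, the $y_i$ are uniformly bounded and $\E_k\sum y_i^2\le C$. By optional stopping, which \eqref{inblock} justifies, the variables $e^{y_i}-1$ are martingale differences for the filtration $(\cF_{\tau_i})$. Since $y_i=(e^{y_i}-1)+O(y_i^2)$, Doob's $L^2$ inequality gives
$$\E_k\sup_l\Big|\sum_{i<l}y_i\Big|\le C .$$
Together with \eqref{inblock}, this proves \eqref{bmo}. So $H$ is mSQS. Then $P$ and $Q$ are equivalent, and $G$ is transient because $F$ is.
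\end{proof}

\begin{rem}\label{li}
The paper \cite{MS} also considers Markov walks whose branches have large images but are not onto. For these, distortion control still gives $\log Z_k=S_k+O(1)$. If $F$ is uniformly transient and $\sum\epsilon_n<\infty$, it also gives $\E_k\sum_{j\ge k}|\phi_j|\le C$. The proof of Proposition \ref{jn} does not use $On$. So in that setting summable perturbations have mSQS conjugacies, with no sign condition on $\psi$.
\end{rem}

\section{Stability of recurrence}\label{srec}

In this section $F$ is homogeneous, $\psi$ is not constant, $(a_n)$ is a gauge, and $G$ is a perturbation with
$$\epsilon_n\le(1+o(1))\,a_{|n|}.$$
It follows that $\omega_n=O(a_{|n|})$. We do not assume $M=0$ until Corollary \ref{lyap}. We shall estimate the drift of $Y$ under $Q$ over blocks of time that are long compared with $\log|X_s|$, and short compared with $|X_s|$.

Given a time $s$, write
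$$n=|X_s|,\qquad a=a_n,\qquad T=T(X_s)=\lceil(1+n)^{1/10}\rceil,\qquad\Delta=Y_{s+T}-Y_s .$$
Asymptotic statements refer to $n\to\infty$, uniformly in $s$ and in the past. Note that $T^2a\to0$. Call $s$ {\bf good} if $\osc_s\le a\log^2(2+n)$. This is an $\cF_s$-measurable condition, and the time $0$ is always good. Let
$$\cE_s=\{|\psi_k|\le T\text{ for }s\le k<s+T\}.$$
By \eqref{tail}, $P_s(\cE_s^c)+Q_s(\cE_s^c)\le CT\gamma^T$. Hence $\cE_s^c$ contributes $O(n^{-10})$ to the conditional expectation of any variable whose conditional $L^2$ norm is bounded by a fixed power of $n$. We call such contributions negligible.

On $\cE_s$ we have $|X_k-X_s|\le T^2$, and so $\omega_{X_k}=O(a)$, for $s\le k\le s+T$. By \eqref{osc},
$$\osc_{s+T}\le C\sum_{i\geq0}\min\{a,\theta^i\}+C\theta^T\le Ca\log n$$
there. Hence for large $n$, whether or not $s$ is good,
\begin{equation}\label{good}
\text{the time $s+T$ is good on }\cE_s .
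\end{equation}

\begin{lem}\label{block}
If $s$ is good, then $\E^Q_s\Delta^2=(\sigma^2+o(1))T$ and
$$\E^Q_s\Delta=\sum_{j=s}^{s+T-1}\E_s\big(\phi_j\,(Y_{s+T}-Y_j)\big)+O(Ta).$$
\end{lem}
\begin{proof}
On $\cE_s$, \eqref{osc} gives $\osc_k=O(Ta)$ for $s\le k\le s+T$. By \eqref{zs} and Corollary \ref{drift}, on this event
$$Z_{s+T}/Z_s=1+O(Ta),\qquad b_k=O(Ta),\qquad\osc_k^2=O(a).$$
The first relation, with \eqref{clt} and \eqref{ysig}, gives the formula for $\E^Q_s\Delta^2$.

In what follows, sums range over $[s,s+T)$. The $b_k$ are uniformly bounded, so changing the measure on $\cE_s$ gives
$$\E^Q_s\Delta=\E^Q_s\sum_kb_k=\E_s\sum_kb_k+O(T^3a^2)=\E_s\sum_kd_kS_k+O(Ta).$$
The last step uses Corollary \ref{drift}. Exchanging the order of summation,
$$\sum_kd_kS_k=\Delta\,S_s+\sum_j\phi_j\,(Y_{s+T}-Y_{j+1}).$$
Since $\E_s\Delta=0$, we have $|\E_s(\Delta S_s)|\le C\sqrt T\osc_s=O(Ta)$. Finally, replacing $Y_{j+1}$ by $Y_j$ changes the expectation of each term by $O(a)$.
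\end{proof}

The Lyapunov exponent enters through the next lemma.

\begin{lem}\label{cov}
Let $R_{j,t}=\E_j\big(\phi_j\,(Y_{j+t}-Y_j)\big)$, where $t\le n':=|X_j|$. The following hold uniformly as $n'\to\infty$.
\begin{itemize}
\item[i.] For every $\beta>1/\chi$ we have $|R_{j,t}|\le\big(\sigma\sqrt{2\beta/\pi}+o(1)\big)\hat a_{n'}$.
\item[ii.] If $G$ is given by Corollary \ref{extremal} with parameter $\beta<1/\chi$, and if $X_j>0$ and $t\ge L_{n'}$, then $R_{j,t}=\big(\sigma\sqrt{2\beta/\pi}+o(1)\big)\hat a_{n'}$.
\end{itemize}
\end{lem}
\begin{proof}
In both cases put $a'=a_{n'}$ and $L=\lfloor\beta\log(1/a')\rfloor$. Choose an integer $K\ge L$ with $K=O(\log n')$ and $\theta^K\le(n')^{-4}$. Suppose that $g$ is bounded and $\cF_{j+L}$-measurable, and that
\begin{equation}\label{approx}
\big(\E_j(\phi_j-g)^2\big)^{1/2}=o(a').
\end{equation}
Write $\wedge$ for the minimum. Since $Y$ is a martingale,
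\begin{align*}
R_{j,t}={}&\E_j\big(g\,(Y_{j+t\wedge L}-Y_j)\big)+\E_j\big((\phi_j-g)(Y_{j+t\wedge K}-Y_j)\big)\\
&+\E_j\big(\phi_j\,(Y_{j+t}-Y_{j+t\wedge K})\big).
\end{align*}
The second term is $o(a'\sqrt K)=o(\hat a_{n'})$. The third vanishes if $t\le K$. If $t>K$, we may replace $\phi_j$ in it by $\phi_j-\E_{j+K}\phi_j$, so by \eqref{var} it is $O(\theta^K\sqrt t)=o(a')$. Thus
\begin{equation}\label{local}
R_{j,t}=\E_j\big(g\,(Y_{j+t\wedge L}-Y_j)\big)+o(\hat a_{n'}).
\end{equation}

To prove ii., take $g=a'\sgn\Sigma_L\circ F^j$. Then \eqref{approx} follows from \eqref{sign} and bounded distortion. By \eqref{ysig} and \eqref{clt}, the main term of \eqref{local} is
$$a'\,\E_j|\Sigma_L\circ F^j|+O(a')=\big(\sigma\sqrt{2/\pi}+o(1)\big)a'\sqrt L ,$$
as required.

To prove i., take $g=\E_{j+L}\phi_j$, so that $|g|\le(1+o(1))a'$. Since $|Y_{j+t}-Y_j|$ is a submartingale, the main term of \eqref{local} has modulus at most
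$$(1+o(1))\,a'\,\E_j|Y_{j+L}-Y_j|=\big(\sigma\sqrt{2/\pi}+o(1)\big)a'\sqrt L .$$

It remains to verify \eqref{approx} for this $g$. Choose $\delta>0$ with $1+\delta<\beta\chi$. Consider the cylinders $A\subset I_{X_j}$ of length $L$ such that $|F(A)|\le(a')^{1+\delta}$ and such that the first $L$ states along $A$ are within $n'/2$ of $X_j$. By the ergodic theorem for $\log|f'|$ and by \eqref{tail}, they have total measure $1-o(1)$. For such $A$ we have $|S_{L-1}|\le CLa'\le1$ on $F(A)$, so $|H(F(A))|\le C|F(A)|$ by \eqref{zs}. By \eqref{var}, the oscillation of $\phi$ on $A$ is then $O((a')^{1+\delta})$. On the remaining cylinders it is $O(a')$. Bounded distortion now gives \eqref{approx}.
\end{proof}

\begin{prop}\label{main}
At good times $s$ the following hold.
\begin{itemize}
\item[i.] For every $\beta>1/\chi$ we have $|\E^Q_s\Delta|\le\big(\sigma\sqrt{2\beta/\pi}+o(1)\big)T\hat a_n$.
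\item[ii.] If $G$ is given by Corollary \ref{extremal} with parameter $\beta<1/\chi$, and $X_s>0$, then $\E^Q_s\Delta=\big(\sigma\sqrt{2\beta/\pi}+o(1)\big)T\hat a_n$.
\end{itemize}
\end{prop}
\begin{proof}
The $j$-th term in Lemma \ref{block} is $\E_sR_{j,s+T-j}$, and the error $O(Ta)$ is $o(T\hat a_n)$. Up to a negligible contribution we may assume $|X_j-X_s|\le T^2$, and then $\hat a_{|X_j|}=(1+o(1))\hat a_n$. Apply Lemma \ref{cov}. In case ii., the condition $s+T-j\ge L_{X_j}$ can fail only for the last $O(\log n)=o(T)$ values of $j$. Each of these contributes $O(\hat a_n)$, by part i. of the lemma.
\end{proof}

\begin{cor}\label{lyap}
Suppose that $M=0$ and that $a_n=c/(n\sqrt{\log n})$ for large $n$. Let $0<|\alpha|<1$ and $V_k=\max\{|Y_k|,1\}^\alpha$. At good times $s$,
$$\E^Q_sV_{s+T}=V_s\Big[1+\frac{\alpha T}{n^2}\Big(\frac{X_s\,\E^Q_s\Delta}{T}-\frac{(1-\alpha)\sigma^2}2+o(1)\Big)\Big].$$
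At all times, $\E^Q_sV_{s+T}=(1+o(1))V_s$.
\end{cor}
\begin{proof}
We have $Y_s=X_s+O(1)$, and $|\Delta|\le T^2+C$ on $\cE_s$. So on this event
$$\frac{V_{s+T}}{V_s}=1+\alpha\frac{\Delta}{Y_s}+\frac{\alpha(\alpha-1)}2\frac{\Delta^2}{Y_s^2}+O\Big(\frac{T^6}{n^3}\Big).$$
The last term is $o(T/n^2)$, and the contribution of $\cE_s^c$ is negligible. The second claim follows at once. For the first, use Lemma \ref{block} for $\Delta^2$. Since $\hat a_n\sim c/n$, Proposition \ref{main} gives $\E^Q_s\Delta=O(T/n)$, which allows us to replace $Y_s$ by $X_s$.
\end{proof}

From now on, consider the stopping times
$$s_0=0,\qquad s_{i+1}=s_i+T(X_{s_i}).$$
The estimates above hold on each cylinder, so they hold at these times.

\begin{proof}[\bf Proof of Theorem \ref{rec}]
By transitivity $\psi$ is not constant. Choose $c<c_*$ larger than the upper limit in the statement, and take the gauge $a_n=c/(n\sqrt{\log n})$. The inequality $c<c_*$ says precisely that there is $\beta>1/\chi$ with
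$$\nu:=c\,\sigma\sqrt{2\beta/\pi}<\sigma^2/2 .$$
Fix $\alpha\in(0,1)$ with $\nu<(1-\alpha)\sigma^2/2$. Let $W_s=V_s$ if $s$ is good, and $W_s=2V_s$ otherwise. By \eqref{good}, the difference between $\E^Q_sW_{s+T}$ and $\E^Q_sV_{s+T}$ is negligible.

If $s$ is good, then $|X_s\E^Q_s\Delta|/T\le\nu+o(1)$ by Proposition \ref{main}. So Corollary \ref{lyap} gives $\E^Q_sW_{s+T}\le V_s$ for large $n$. If $s$ is not good, it gives $\E^Q_sW_{s+T}\le2V_s$ for large $n$. Hence there is $n_1$ such that
$$\E^Q_{s_i}W_{s_{i+1}}\le W_{s_i}\qquad\text{on }\{|X_{s_i}|\ge n_1\}.$$

For each $i_0$, stop the sequence $(W_{s_i})_{i\ge i_0}$ at the first $i\geq i_0$ with $|X_{s_i}|<n_1$. We obtain a non-negative $Q$-supermartingale, which is almost surely bounded. On the event $\{|X_k|\to\infty\}$, one of these countably many sequences is never stopped and tends to infinity. So this event is $Q$-null, and Lemma \ref{dich} finishes the proof.
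\end{proof}

\section{Optimality of the rates}

We keep the notation of Section \ref{srec}.

\begin{proof}[\bf Proof of Theorem \ref{sharprec}]
Since $c>c_*$, there is $\beta<1/\chi$ with $\nu:=c\,\sigma\sqrt{2\beta/\pi}>\sigma^2/2$. Let $G$ be given by Corollary \ref{extremal} for this $\beta$ and the gauge $a_n=c/(n\sqrt{\log n})$. It satisfies the required bound on $\epsilon_n$.

Fix $\alpha\in(-1,0)$ with $\nu>(1-\alpha)\sigma^2/2$. By Proposition \ref{main} ii., Corollary \ref{lyap} and the bound on $Q_s(\cE_s^c)$, there is a large $n_1$ such that
\begin{equation}\label{super}
\E^Q_sV_{s+T}+Q_s(\cE_s^c)\le V_s
\end{equation}
at all good times $s$ with $X_s\ge n_1$.

Start from a state $n_0>n_1$. Let $\iota$ be the first $i\ge1$ such that $X_{s_i}<n_1$ or $\cE_{s_{i-1}}$ fails. By \eqref{good}, $s_i$ is good for all $i<\iota$. Put $W_i=V_{s_i}$ for $i<\iota$. For $i\ge\iota$, put $W_i=V_{s_\iota}$ if $\cE_{s_{\iota-1}}$ holds, and $W_i=1$ otherwise. By \eqref{super}, $(W_i)$ is a non-negative $Q$-supermartingale.

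If $\iota<\infty$ and $\cE_{s_{\iota-1}}$ holds, then $0<X_{s_\iota}<n_1$. So $W_\iota\ge(2n_1)^\alpha$ whenever $\iota<\infty$, and therefore
$$Q(\iota<\infty)\le(2n_1)^{-\alpha}V_0<1$$
if $n_0$ is large. On $\{\iota=\infty\}$ all the states $X_k$ are positive. Thus a set of positive measure of $G$-orbits never visits the state $0$. By Lemma \ref{dich}, $G$ is transient.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharpqs}]
Replace $a_n$ by $\frac12\min\{a_n,n^{-1/2}\}$, which is a gauge. We claim that $\sum\hat a_n^2=\infty$ for the new sequence. This is clear if the original sequence is eventually at most $n^{-1/2}$. Otherwise, by monotonicity, the new sequence satisfies $\sum_{n/2\le j\le n}a_j^2\ge1/8$ for infinitely many $n$, which proves the claim.

Let $G$ be given by Corollary \ref{extremal} for this gauge and any $\beta\in(0,1/\chi)$. Thanks to the factor $1/2$, it satisfies the required bound on $\epsilon_n$. We show that $P$ and $Q$ are mutually singular for every initial state.

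Write $T_i=s_{i+1}-s_i$ and $\Delta_i=Y_{s_{i+1}}-Y_{s_i}$. Fix a large $n_1$. Let $g_i=\hat a_{X_{s_i}}$ if $s_i$ is good and $X_{s_i}\ge n_1$, and let $g_i=0$ otherwise. Put
$$\Gamma_l=\sum_{i<l}g_i^2T_i,\qquad U_l=\sum_{i<l}g_i\Delta_i .$$

By Theorem \ref{speed}, $X_k/k\to M$ $Q$-almost surely. Hence $\sum_iQ_{s_i}(\cE_{s_i}^c)<\infty$ almost surely. By the conditional Borel--Cantelli lemma and \eqref{good}, $s_i$ is good for all large $i$. For large $i$, $g_i$ is then comparable to $\hat a_k$ for all $s_i\le k<s_{i+1}$. So $\Gamma_l\to\infty$ $Q$-almost surely.

Under either measure, the conditional second moment of $g_i\Delta_i$ given $\cF_{s_i}$ is at most $Cg_i^2T_i\le C$. For $Q$ this is Lemma \ref{block}. By the strong law, on $\{\Gamma_l\to\infty\}$ the sum $U_l$ differs by $o(\Gamma_l)$ from the sum of the conditional means of its terms. Under $P$ these means vanish. Under $Q$, Proposition \ref{main} ii. shows that they are at least $c_1g_i^2T_i$ for some $c_1>0$. So the event
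$$\Big\{\Gamma_l\to\infty\ \text{ and }\ \liminf_lU_l/\Gamma_l\ge c_1\Big\}$$
has $Q$-measure one and $P$-measure zero. Since $Q$ is the Stieltjes measure of $H_{n_0}$, we conclude that $H'=0$ almost everywhere.
\end{proof}

\end{document}
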